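\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\TO}{\tilde{O}}
\newcommand{\GR}{\textsc{Grid Range}}
\newcommand{\WGR}{\textsc{Weighted Grid Range}}
\newcommand{\load}{\mathrm{load}}

\title{Multidimensional Range Updates and Queries,\\ One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \GR{} problem asks for online box updates and box queries on a large, implicit $d$-dimensional array.
Lau and Ritossa (ITCS 2021) showed that $n$ operations take $\TO(n^{(d+1)/2})$ time whenever the update and query operations are associative and commutative, and the first distributes over the second and has the initial value as its identity.
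Their proof maintains a dynamic Overmars--Yap partition and solves a ``trellised'' instance in each of its regions.

We prove this theorem, in full, by a short induction on the dimension.
Summing out one coordinate of a slab leaves the same problem in one dimension fewer, except that the points acquire weights.
Once weights are allowed from the start, the induction closes.
The only data structure needed is a one-dimensional segment tree, and the only geometric fact needed is that a point lies in logarithmically many dyadic intervals.
\end{abstract}

\section{Introduction}

Range searching is usually studied for data that is static, or that changes one point at a time.
A spreadsheet permits more: a single command can alter a whole block of entries, and the next can ask for an aggregate of another block.
Lau and Ritossa~\cite{LR} studied this setting on arrays that are too large to write down.
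We are concerned with their problems that have one type of update.

\begin{definition}
Fix a constant $d\ge 1$ and binary operations $q$ and $u$ on the integers, where $q$ is associative and commutative.
In \GR{} $(q,u)$, an integer $s$ is given, and each point of $[s]^d=\{1,\dots,s\}^d$ holds a value, initially $0$.
A \emph{box} is a product of $d$ non-empty intervals of $[s]$.
There follow $n$ operations of two kinds:
\begin{itemize}
\item $\mathrm{update}(B,c)$: at each point of the box $B$, replace the value $v$ by $u(v,c)$;
\item $\mathrm{query}(B)$: return the result of combining the values of all points of $B$ with $q$.
\end{itemize}
The problem is \emph{online}: each operation must be completed before anything about the next is revealed.
\end{definition}

For example, \GR{} $(\max,+)$ adds constants to boxes and reports the maxima of boxes.

\subsection{Motivation}

When $u$ distributes over $q$, the case $d=1$ is a standard exercise on segment trees.
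Keeping one such tree for every line of the compressed grid takes $\TO(n^d)$ time.
The main general upper bound of Lau and Ritossa, stated as the first theorem of their introduction, lowers the exponent to $(d+1)/2$.
They also show that for $(\max,+)$ in the plane, the exponent $3/2$ is optimal under the Online Matrix-Vector Conjecture.

The statement of this upper bound is purely algebraic, but its proof rests on a geometric structure that is delicate to maintain online.
Our aim is a proof that does without this structure.

\subsection{Prior work}

A few pairs of operations, such as $(+,+)$, admit polylogarithmic time per operation~\cite{IKR,YW}.
The general technique comes from work on \textsc{Klee's Measure}.
Overmars and Yap~\cite{OY} partition space into $O(n^{d/2})$ regions so that, inside each region, every box has boundaries in at most one direction.
The boxes in a region then form a \emph{trellis}, on which the coordinates can be treated separately.
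The partition is built from coordinates known in advance.
Chan later improved the running time~\cite{Chan08} and gave a simple divide-and-conquer algorithm for the static problem~\cite{Chan13}.

The proof of Lau and Ritossa~\cite[Section~4 of the full version]{LR} has three parts.
The first maintains the partition online, by rebuilding subtrees and inserting artificial balancing boxes, and bounds the incidences between boxes and regions.
The second places lazy structures over the regions, reducing the problem to trellised instances.
The third solves these instances.

Subsequent work has kept to spatial partitions.
Suri, Xue, Yang and Zhu~\cite{SXYZ} maintain the maximum depth of rectangles in the plane.
Bhore, Suri, Xue, Yang and Zhu~\cite{BSXYZ} maintain maximum depth and Klee's measure in $\TO(n^{(d-1)/2})$ amortised time per update, using a grid-based partition and a charging argument for offline routines run inside its cells.
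Di Gravina and Di Gregorio~\cite{GG} treat non-distributive updates; for $d>2$, their online algorithm imports the partition of~\cite{LR}.

\subsection{Our contribution}

We give a self-contained proof of the theorem of Lau and Ritossa, with an explicit logarithmic factor.

\begin{theorem}\label{thm:main}
Let $q$ and $u$ be associative and commutative operations that can be evaluated in constant time.
Assume that $u$ has identity $0$ and distributes over $q$.
Then \GR{} $(q,u)$ has a deterministic online algorithm with total running time
\[
O\big(n^{(d+1)/2}\log^d s\big)=\TO\big(n^{(d+1)/2}\big).
\]
\end{theorem}

The idea is as follows.
Divide the first axis into about $\sqrt n$ intervals, each containing about $\sqrt n$ endpoints of boxes.
Inside the slab over one interval, most updates ignore the first coordinate, so they form a $(d-1)$-dimensional instance.
The remaining updates are few.
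Aggregating their effect along the first axis gives a weight for each point of the smaller instance.
These weights fit in a table of about $n^{(d-1)/2}$ entries, which is just small enough to be rewritten in full whenever it changes.

We therefore prove the theorem for arrays that come with such a table.
This statement reduces to itself, and its analysis is one recurrence.
There are no trellises, balancing boxes or incidence bounds, and we never reason about a partition of more than one axis into slabs.
The other results of~\cite{LR} are not treated here.

\paragraph{Borrowed ideas.}
Slabs with $\sqrt n$ boundaries are due to Overmars and Yap~\cite{OY}, and our rule that a slab must respect the cuts of the table plays the role of their additional cuts.
Splitting and rebuilding an overfull slab is used in~\cite{LR,GG}.
Summing out a variable by distributivity is a standard device~\cite{AM}.
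Related steps occur in static algorithms for special cases of \textsc{Klee's Measure}: Y{\i}ld{\i}z and Suri~\cite{YS} pass to weighted volumes in lower dimension, and Chan~\cite{Chan13} integrates out variables.
What we add is the induction hypothesis, Theorem~\ref{thm:weighted}, and its inductive step.

\section{Preliminaries}

\paragraph{Model of computation.}
We use the Word RAM conventions of~\cite{LR}.
Coordinates and values occupy $O(1)$ words, $q$ and $u$ take constant time, and $s=n^{O(1)}$.
Thus $\log s$ is absorbed by $\TO$, which hides factors polylogarithmic in $n$.
Hidden constants may depend on $d$.
We round $s$ up to a power of two with $s\ge2$; the added points lie in no input box.

\paragraph{Notation.}
We write $a\oplus b$ for $q(a,b)$ and $ab$ for $u(a,b)$, and call these the sum and the product.
The identity of the product is written $e$.
Distributivity says that $c(a\oplus b)=ca\oplus cb$.
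All our sums are non-empty, so $\oplus$ needs no identity.
No inverses are used.

\paragraph{Cuts and tables.}
A \emph{cut} is a half-integer.
The \emph{ends} of the integer interval $[a,b]$ are the cuts $a-\frac12$ and $b+\frac12$, and a cut $t$ \emph{splits} $[a,b]$ if $a<t<b$.
An interval $J$ \emph{crosses} an interval $I$ if $J\cap I$ is neither empty nor all of $I$.
In that case an end of $J$ splits $I$.

The \emph{dyadic intervals} are those obtained from $[s]$ by repeated halving.
Those of equal length are disjoint, and a singleton cannot be split.
Hence:
\begin{equation}\label{eq:dyadic}
\text{a cut splits at most $\log s$ dyadic intervals, and an interval crosses at most $2\log s$.}
\end{equation}

A \emph{mesh} consists of a set of cuts for each axis.
It divides the grid into boxes, called \emph{cells}.
A \emph{table} lists the cuts of a mesh in sorted order, together with one entry per cell.
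It describes an array that is constant on each cell, and binary search evaluates this array at a point in $O(\log s)$ time.

\paragraph{Segment trees and lazy propagation.}
The following is folklore. We include a proof for completeness.

\begin{lemma}\label{lem:tree}
Two arrays $f,w$ on $[s]$, with all entries initially $e$, can be maintained under the following operations on an interval $J$: multiply $f$ by $c$ on $J$; set $w$ to $a$ on $J$; return $\bigoplus_{x\in J}f(x)w(x)$.
Initialisation and each operation take $O(\log s)$ time and allocate $O(\log s)$ words.
\end{lemma}

\begin{proof}
Associate with $x$ the pair $(F,G)=(f(x),f(x)w(x))$, and add pairs componentwise.
The two modifications send $(F,G)$ to $(cF,cG)$ and to $(F,aF)$.
Both belong to the family of maps of the form $(F,G)\mapsto(\alpha F,\beta G)$ or $(F,G)\mapsto(\alpha F,\beta F)$.
This family contains the identity and is closed under composition.
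By distributivity, each of its members can be applied directly to a sum of pairs.

Each node of the tree of dyadic intervals stores the sum of its pairs and a pending map, which it still owes to its children.
To \emph{apply} a map to a node, apply it to the sum and compose it after the pending map.
An operation on $J$ descends from the root.
At a node contained in $J$, it applies its map, or reports the second component of the sum.
At a node crossed by $J$, it applies the pending map to both children, resets that map, recurses, and recomputes the sum.
By~\eqref{eq:dyadic}, it visits $O(\log s)$ nodes.

Nodes are allocated when first needed.
A new node of length $2^j$ has the identity map and the sum $(e_j,e_j)$, where $e_0=e$ and $e_{j+1}=e_j\oplus e_j$ are precomputed.
\end{proof}

\section{Solving \GR{} problems by eliminating a coordinate}

We first state the weighted problem, then solve it in a single slab, and finally cover the grid with slabs.

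\subsection{A weighted problem}

\begin{definition}
In $d$-dimensional \WGR{}, there are two arrays $f,w$ on $[s]^d$, with all entries initially $e$, and a mesh $\Gamma$, initially without cuts.
The following operations arrive online:
\begin{itemize}
\item $\mathrm{update}(B,c)$: multiply $f$ by $c$ on $B$;
\item $\mathrm{query}(B)$: return $\bigoplus_{p\in B}f(p)w(p)$;
\item $\mathrm{reweight}$: add zero or more cuts to $\Gamma$, and replace $w$ by a given table on $\Gamma$.
\end{itemize}
A sequence of operations has \emph{budget $m$} if it has at most $m^2$ updates and queries in total, it has at most $m$ reweights, and $\Gamma$ never has more than $m$ cuts on any axis.
\end{definition}

\begin{theorem}\label{thm:weighted}
Given an integer $m\ge1$, any sequence with budget $m$ can be processed online in total time $T_d(m)=O(m^{d+1}\log^d s)$.
\end{theorem}

We use induction on $d$.
For $d=1$, a reweight amounts to at most $m+1$ interval assignments to $w$.
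Lemma~\ref{lem:tree} is therefore called $O(m^2)$ times, as required.
From now on, let $d\ge2$ and assume the theorem for $d-1$.

\subsection{A single slab}

Write points as $(x,y)$ with $x\in[s]$ and $y\in[s]^{d-1}$, and write boxes correspondingly as $J\times R$.
An update or query on $J\times R$ \emph{covers} an interval $I$ if $J\supseteq I$, and \emph{crosses} $I$ if $J$ does.
Call $I$ \emph{light} for a sequence of operations if
\begin{enumerate}
\item at most $m$ of its updates and queries cross $I$, and
\item no cut of $\Gamma$ on the first axis splits $I$.
\end{enumerate}

\begin{lemma}\label{lem:slab}
Fix an interval $I$, and consider a sequence with budget $m$ for which $I$ is light.
It can be processed online in time $T_{d-1}(4m)+O(m^d\log s)$ so that, for each query $J\times R$ with $J\cap I\neq\emptyset$, the sum of $fw$ over $(J\cap I)\times R$ is reported.
\end{lemma}

\begin{proof}
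For $x\in I$, commutativity gives $f(x,y)=g(y)\,h(x,y)$, where $g$ is the product of the updates so far that cover $I$, and $h$ is the product of those that cross $I$.
Since $I$ is light, $w(x,y)$ has the same value $w_I(y)$ for all $x\in I$.
So for every non-empty interval $K\subseteq I$, distributivity gives
\begin{equation}\label{eq:elim}
\bigoplus_{(x,y)\in K\times R} f(x,y)\,w(x,y)=\bigoplus_{y\in R} g(y)\,W_K(y),
\qquad\text{where}\quad W_K(y)=w_I(y)\bigoplus_{x\in K}h(x,y).
\end{equation}
The right-hand side is a $(d-1)$-dimensional query with weights $W_K$.

\medskip\noindent\emph{The structure.}
Let $\Delta$ be the mesh on $[s]^{d-1}$ formed by the cuts of $\Gamma$ on the last $d-1$ axes and the ends of the sides of $R$, for all crossing updates $J\times R$ so far.
It only gains cuts, and it has at most $3m$ on each axis.
On a cell $Y$ of $\Delta$, neither $w_I(y)$ nor the one-dimensional array $h(\cdot,y)$ depends on $y\in Y$.
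We store this array as the first array of a tree $H_Y$ from Lemma~\ref{lem:tree}, whose second array stays equal to $e$.
When new cuts subdivide $Y$, one part keeps $H_Y$ and the other parts receive copies.

We also keep one $(d-1)$-dimensional instance $D$ of \WGR{}, with mesh $\Delta$.
The procedure $\load(K)$ computes the table of $W_K$ on $\Delta$, using one query to $H_Y$ and one lookup of $w$ for each cell $Y$, and reweights $D$ with this table.
Between operations, the two arrays of $D$ are $g$ and $W_I$.
We establish this with an initial $\load(I)$, and preserve it as follows.
\begin{itemize}
\item \emph{Update or query disjoint from the slab $I\times[s]^{d-1}$.} Do nothing.
\item \emph{Covering update or query.} Pass it to $D$, with the box $R$.
\item \emph{Crossing update.} Refine $\Delta$. For every cell $Y\subseteq R$, multiply $H_Y$ by $c$ on $J\cap I$. Call $\load(I)$.
\item \emph{Crossing query.} Call $\load(J\cap I)$, query $D$ on $R$, and call $\load(I)$.
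\item \emph{Reweight.} Refine $\Delta$ and call $\load(I)$.
\end{itemize}
All answers are correct by~\eqref{eq:elim}.

\medskip\noindent\emph{The cost.}
The instance $D$ receives at most $m^2$ updates and queries, at most $1+2m+m\le4m$ reweights, and at most $3m$ cuts on each axis.
Its budget is thus $4m$, and it costs $T_{d-1}(4m)$.

Outside $D$, the first two cases cost $O(1)$ each, which is $O(m^2)\le O(m^d)$ in total.
The last three cases occur at most $2m$ times.
Apart from copying trees, each occurrence spends $O(\log s)$ time on each of the $O(m^{d-1})$ cells, including the time to rebuild the table of pointers to the trees.
Finally, every tree results from $O(m)$ operations, counting those made before it was copied, so it has size $O(m\log s)$.
Each copy accounts for one additional cell, so there are $O(m^{d-1})$ copies.
The cost outside $D$ is therefore $O(m^d\log s)$.
\end{proof}

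\subsection{Covering the grid with slabs}

We do not know in advance which intervals are light, so we halve an interval as soon as it fails to be.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Record all operations in a shared log.
A \emph{worker} for a dyadic interval $I$ runs the algorithm of Lemma~\ref{lem:slab} on the log, beginning at its first entry.
Before executing an entry, it checks that $I$ will remain light, using a counter and, for a reweight, a scan of at most $m$ cuts.
If the check fails, the worker is discarded and replaced by new workers for the two halves of $I$.
A singleton is always light, so this process terminates.

We start with one worker, for $[s]$.
When an operation arrives, we append it to the log and let all workers, including any new ones, read to the end.
The intervals of the workers always partition $[s]$.
Hence a query is answered by adding up their reports for the last entry; reports for earlier entries are ignored.

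Each dyadic interval receives at most one worker, and that worker is discarded only if the interval is not light for the whole sequence.
By~\eqref{eq:dyadic}, the updates and queries cross dyadic intervals at most $2m^2\log s$ times in total, so at most $2m\log s$ of these intervals are crossed more than $m$ times.
At most $m\log s$ of them are split by a cut of $\Gamma$.
So at most $3m\log s$ workers are discarded, and at most $1+6m\log s$ are ever created.

Each worker executes a prefix of the sequence for which its interval is light.
Lemma~\ref{lem:slab} therefore bounds its cost over its entire life, including the time spent catching up.
Its checks add $O(m^2)$ time, and writing the log takes $O(m^{d+1})$ time overall.
Thus
\[
T_d(m)=O(m\log s)\cdot\big(T_{d-1}(4m)+m^d\log s\big)=O(m^{d+1}\log^d s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial value $0$ is the identity $e$, so an instance of \GR{} $(q,u)$ is an instance of \WGR{} without reweights.
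Apply Theorem~\ref{thm:weighted} with $m=\lceil\sqrt n\,\rceil$.
If $n$ is not known, begin with $m=1$.
Whenever the number of operations exceeds $m^2$, double $m$ and replay them all on a new structure.
The costs form a geometric series whose last term has $m\le2\sqrt n$.
\end{proof}

\subsection{Applications}

The proof uses only the algebraic laws of $q$ and $u$, so the integers may be replaced by any set on which these laws hold.
We recover the two applications that Lau and Ritossa draw from the theorem.

\begin{corollary}
Both \GR{} $(\max,+)$ and \GR{} $(\max,\min)$ have online algorithms running in $O(n^{(d+1)/2}\log^d s)$ time.
\end{corollary}

\begin{proof}
The first pair satisfies the hypotheses of Theorem~\ref{thm:main}.
For the second, no value is ever positive, so each update constant $c$ may be replaced by $\min(c,0)$.
On the non-positive integers, $\min$ has identity $0$ and distributes over $\max$.
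\end{proof}

\section{Open Problems}

The factorisation $f=gh$ in Lemma~\ref{lem:slab} reorders the updates, so it depends on the commutativity of $u$.
Lau and Ritossa obtain the same exponent for range assignment with maximum queries, by a separate argument on trellises.

\begin{openproblem}
Is there a notion of weight for which our induction also handles non-commutative updates, such as assignment?
\end{openproblem}

We have made no attempt to save memory, and each worker keeps its own copy of the covering updates.
For $(\max,+)$ in the plane, a different algorithm in~\cite{LR} uses near-linear space.

\begin{openproblem}
Can the workers share enough of their state to run in $\TO(n^{d/2})$ space for $d\ge2$, without increasing the exponent of the running time?
\end{openproblem}

\end{document}
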